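\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\def\nbar{{\overline n}}
\def\bz{{\mathbb Z}}
\def\br{{\mathbb R}}
\def\bc{{\mathbb C}}
\def\zt{{\mathbb Z}_2}
\def\cH{{\mathcal H}}
\def\sq{\operatorname{Sq}}

\begin{document}
\title{A cellular splitting of projective product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\nbar$ be the quotient of $S^{n_1}\times\cdots\times S^{n_r}$ by the simultaneous antipodal map. We give a short proof of Davis's theorem that $\Sigma P_\nbar$ is a wedge of desuspended stunted real projective spaces. The desuspensions are constructed explicitly from Thom spaces, and the equivalence is a sum of collapse maps which matches the cells of the two sides. No cohomology calculation is needed. We then obtain the mod 2 cohomology with its Steenrod squares, and the integral cohomology ring.
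\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\nbar=(n_1,\ldots,n_r)$ be a tuple of positive integers whose smallest entry is $n:=n_1$. The projective product space of Davis \cite{Davis} is the orbit space
$$P_\nbar=(S^{n_1}\times\cdots\times S^{n_r})/\{\pm1\}$$
of the diagonal action. Its first coordinate defines a fiber bundle $p:P_\nbar\to P^n$ over real projective space. Regard $S^n$ as the standard subsphere of each $S^{n_i}$. The fiber over $[x_1]$ is then a product of \emph{pointed} spheres, each having $x_1$ as its basepoint. The suspension of a product of pointed spheres is a wedge of spheres. We show that the textbook proof of this fact applies to the whole bundle, with Thom spaces in place of spheres.

The result is the splitting theorem \cite[Theorem 2.9]{Davis}, on which Davis bases his work on the $K$-theory and the sphere factors of $P_\nbar$. (Numbers refer to the arXiv version.) His proof is an induction on $r$. It constructs maps from iterated suspensions of Thom spaces, desuspends them by Freudenthal's theorem, and tests them in cohomology one prime at a time. For this, the mod 2 cohomology is computed beforehand, as are the rational and odd-primary cohomology, the latter two by a spectral sequence with local coefficients. Gonz\'alez and Velasco \cite[Section 3]{GV} shortened the argument for complex-projective and lens product spaces, which include the $P_\nbar$ with all $n_i$ odd. They work with integral cohomology directly, but retain the induction, the preliminary cohomology calculation, and the desuspension of maps. The proof below has none of these steps. It uses only cellular homology and Whitehead's theorem.

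In Section \ref{splitsec}, we prove the splitting (Theorem \ref{splitthm}) for every $\nbar$. In Section \ref{cohsec}, we deduce Davis's description of $H^*(P_\nbar;\zt)$ (Corollary \ref{modtwo}), and use the same vector bundles to find the ring $H^*(P_\nbar;\bz)$ (Theorem \ref{intthm}). This ring has some nonzero products not listed in \cite{Davis} (Remark \ref{extra}). Davis's results on immersions and vector fields do not depend on the splitting, and we do not revisit them.

\section{A splitting of $\Sigma P_\nbar$}\label{splitsec}

Throughout, $I$ and $J$ are subsets of $\{2,\ldots,r\}$. We write $\ell(I)$ for the cardinality of $I$, and put $n_I=\sum_{i\in I}n_i$ and $k_I=n_I+\ell(I)$.

\begin{thm}\label{splitthm}
There are connected finite CW complexes $T_I$ for which
\begin{enumerate}
\item $\Sigma^{\ell(I)}T_I$ is homeomorphic to $P_{k_I}^{n+k_I}$, and
\item $\Sigma P_\nbar\simeq\bigvee_I\Sigma T_I$.
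\end{enumerate}
Thus
$$\Sigma P_\nbar\simeq\bigvee_{I\subseteq\{2,\ldots,r\}}\Sigma^{1-\ell(I)}P_{k_I}^{n+k_I}.$$
\end{thm}

Here $P_k^{n+k}=P^{n+k}/P^{k-1}$ for $k>0$, while $P_0^n$ means $P^n$. Suspensions are reduced. We denote the Hopf line bundle over $P^n$ by $\xi$ and the trivial line bundle by $\varepsilon$. The Thom space $T(\theta)$ of a vector bundle over $P^n$ is the one-point compactification of its total space.

\begin{proof}
For $2\le i\le r$, let $\eta_i$ be the $n_i$-plane bundle over $P^n$ with total space
$$\{(x,v)\in S^n\times\br^{n_i+1}:v\perp x\}/\{\pm1\},$$
and let $\eta_I=\bigoplus_{i\in I}\eta_i$. Define $T_\emptyset=P^n$, and $T_I=T(\eta_I)$ for $I\ne\emptyset$.

(1) We may assume $I\neq\emptyset$. The formula $([x,v],t)\mapsto[x,v+tx]$ gives an isomorphism
\begin{equation}\label{stable}
\eta_i\oplus\varepsilon\approx(n_i+1)\xi.
\end{equation}
Hence $\Sigma^{\ell(I)}T_I=T(\eta_I\oplus\ell(I)\varepsilon)\approx T(k_I\xi)$. For $k>0$, the map $[x,v]\mapsto[v:x]$ identifies the total space $(S^n\times\br^k)/\{\pm1\}$ of $k\xi$ with $P^{n+k}-P^{k-1}$. Passing to one-point compactifications gives $T(k\xi)\approx P_k^{n+k}$.

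(2) Let $\sigma_x:S^{n_i}-\{x\}\to x^\perp$ be stereographic projection from $x$. Since $\sigma_{-x}(-x')=-\sigma_x(x')$, these maps identify $P_\nbar$ with the fiber product over $P^n$ of the fiberwise one-point compactifications of $\eta_2,\ldots,\eta_r$. The $i$th coordinate is at infinity exactly when $x_i=x_1$. Define $q_I:P_\nbar\to T_I$ by
$$q_I[x_1,\ldots,x_r]=\begin{cases}[x_1,(\sigma_{x_1}(x_i))_{i\in I}]&\text{if $x_i\ne x_1$ for all $i\in I$,}\\ \text{the basepoint}&\text{otherwise.}\end{cases}$$
In particular, $q_\emptyset=p$. The other $q_I$ are continuous because each is a coordinate projection followed by the collapse onto the one-point compactification of an open subset.

Let $e^0,\ldots,e^n$ be the usual open cells of $P^n$, and set
$$e(j,J)=\{[x_1,\ldots,x_r]:\ [x_1]\in e^j,\text{ and $x_i\ne x_1$ exactly for $i\in J$}\}.$$
These sets are the cells of a CW structure on $P_\nbar$, with $\dim e(j,J)=j+n_J$. Indeed, the $\eta_i$ become trivial when pulled back along the characteristic map $D^j\to P^n$, so $P_\nbar$ pulls back to $D^j\times\prod_{i\ge2}(\br^{n_i}\cup\infty)$. Collapsing the boundary of each $D^{n_i}$ to $\infty$ gives a characteristic map $D^j\times\prod_{i\in J}D^{n_i}\to P_\nbar$ for $e(j,J)$. It sends the boundary into cells $e(j',J')\ne e(j,J)$ with $j'\le j$ and $J'\subseteq J$, all of which have smaller dimension. We take $e(0,\emptyset)$ as basepoint.

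Similarly, the cells of $T_I$ are the parts $e_I^j$ of $\eta_I$ lying over the $e^j$, together with the basepoint when $I\ne\emptyset$. By its definition, $q_I$ sends $e(j,J)$
\begin{itemize}
\item homeomorphically onto $e_I^j$, if $J=I$;
\item onto $e_I^j$, which has smaller dimension, if $J\supsetneq I$;
\item to the basepoint, if $J\not\supseteq I$.
\end{itemize}
So $q_I$ is cellular. On reduced cellular chains it takes $e(j,I)$ to $\pm e_I^j$ and annihilates every $e(j,J)$ with $J\ne I$. The chain map
\begin{equation}\label{chains}
(q_{I*})_I:\widetilde C_*(P_\nbar;\bz)\longrightarrow\bigoplus_I\widetilde C_*(T_I;\bz)
\end{equation}
therefore carries a basis bijectively to a basis, and is an isomorphism.

Now add the maps $\Sigma q_I$, in any order, using the suspension coordinate. The resulting map $\Sigma P_\nbar\to\bigvee_I\Sigma T_I$ induces an isomorphism in integral homology, by (\ref{chains}). Both spaces are simply connected, being suspensions of connected complexes. By Whitehead's theorem \cite[Corollary 4.33]{Hat}, a homology isomorphism between simply connected CW complexes is a homotopy equivalence.
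\end{proof}

The ingredients have the following origins. Adding suspended projections is the classical way to split the suspension of a product; see \cite[Proposition 4I.1]{Hat} and \cite[Section 2]{BBCG}. Doing this over a base is in the spirit of fiberwise homotopy theory \cite{CJ}, and the case of a single sphere bundle with a section is well known (see, e.g., \cite[Lemma 5.6]{FGIL}). The identification $T(k\xi)\approx P_k^{n+k}$ is in \cite{At}. The section $x_i=x_1$, and the formula giving (\ref{stable}), both appear in \cite{Davis}, in the study of the tangent bundle. The saving comes from using the Thom spaces of the complements $\eta_I$ as targets, so that the required desuspensions are present from the start.

\begin{rmk}
Theorem \ref{splitthm} supplies its own desuspensions, but any other simply connected choice has the same homotopy type. Let $\ell=\ell(I)\ge2$, and let $Z$ be a simply connected CW complex with $\Sigma^{\ell-1}Z\simeq P_{k_I}^{n+k_I}$. Then $Z$ is $n_I$-connected by the Hurewicz theorem, and $\dim\Sigma T_I=n+n_I+1\le2n_I+1$. For a $d$-connected complex $Y$, Freudenthal's theorem says that $[X,Y]\to[\Sigma X,\Sigma Y]$ is onto when $\dim X\le2d+1$. So an equivalence $\Sigma^{\ell-1}(\Sigma T_I)\to\Sigma^{\ell-1}Z$ desuspends to a map $\Sigma T_I\to Z$. This is a homology isomorphism, hence an equivalence.
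\end{rmk}

\begin{rmk}
The proof of (2) works for any vector bundles $\eta_i$ of positive rank over a connected finite complex. For complex-projective and lens product spaces, take $\eta_i$ to be the real orthogonal complement of $x_1$ in $\bc^{n_i+1}$. Then $\eta_i\oplus\varepsilon$ is the sum of $n_i+1$ copies of the standard complex line bundle, and we recover the splitting of those spaces in \cite{GV}.
\end{rmk}

\section{Cohomology rings}\label{cohsec}

We begin with mod 2 coefficients, where the following is \cite[Theorem 2.1]{Davis}. Let $y$ be the generator of $H^1(P^n;\zt)$, and let $\sq$ be the total Steenrod square. Classes on $P^n$ are identified with their images under $p^*$.

\begin{cor}\label{modtwo}
There are classes $u_i\in H^{n_i}(P_\nbar;\zt)$, $2\le i\le r$, whose products $u_I=\prod_{i\in I}u_i$ form a basis of $H^*(P_\nbar;\zt)$ over $\zt[y]/y^{n+1}$. They satisfy
$$\sq(u_i)=(1+y)^{n_i+1}u_i,\qquad u_i^2=\begin{cases}y^nu_i&\text{if $n_i=n$ and $n$ is even,}\\0&\text{otherwise.}\end{cases}$$
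\end{cor}

\begin{proof}
For $I\ne\emptyset$, let $U_I$ be the Thom class of $\eta_I$, and put $u_i=q_{\{i\}}^*U_{\{i\}}$. The Thom class of a Whitney sum is the product of the Thom classes, so $q_I^*(y^jU_I)=y^ju_I$. The statement about a basis now follows from (\ref{chains}) and the Thom isomorphism. The total square multiplies a Thom class by the total Stiefel--Whitney class \cite[Section 8]{MS}, which for $\eta_i$ is $(1+y)^{n_i+1}$ by (\ref{stable}). Finally, $u_i^2=\sq^{n_i}u_i=(n_i+1)y^{n_i}u_i$.
\end{proof}

The integral ring is easiest to describe together with its twisted companion. Let $\bz^-$ be the orientation system of $\xi$. For a space or pair $X$ over $P^n$, put
$$\cH(X)=H^*(X;\bz)\oplus H^*(X;\bz^-),$$
and give the two summands \emph{weights} $0$ and $1$ in $\bz/2$. The pairing $\bz^-\otimes\bz^-=\bz$ makes $\cH(X)$ a ring, graded commutative with respect to degree.

In weight $w$, the cellular cochain complex of $P^n$ has one $\bz$ in each degree $0,\ldots,n$, and the coboundary leaving degree $j<n$ is $\pm(1-(-1)^{j+w})$. Its cohomology consists of $\bz$ in (degree, weight) $(0,0)$ and $(n,n+1)$, and $\zt$ in $(j,j)$ for $1\le j\le n$. The twisted Euler class $a$ of $\xi$ reduces mod 2 to $y$, so its powers generate the $\zt$'s. Thus
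$$\cH(P^n)=\bz[a,\omega]/(2a,\ a^{n+1},\ a\omega,\ \omega^2),$$
where $\omega$ is a generator in degree $n$ and weight $n+1$.

\begin{thm}\label{intthm}
There are classes $u_i\in\cH(P_\nbar)$, $2\le i\le r$, of degree $n_i$ and weight $n_i+1$, whose ordered products $u_I$ form a basis of $\cH(P_\nbar)$ over $\cH(P^n)$. They satisfy
$$u_i^2=\begin{cases}\omega u_i&\text{if $n_i=n$ and $n$ is even,}\\0&\text{otherwise.}\end{cases}$$
The ring $H^*(P_\nbar;\bz)$ is the part of weight $0$.
\end{thm}

\begin{proof}
We use the Thom isomorphism with local coefficients \cite{Thom} in the following form. Let $Y$ be the fiberwise one-point compactification of an $m$-plane bundle over a finite complex $X$, with orientation system $O$ and Euler class $e$, and let $X\subset Y$ be the section at infinity. There is a class $U\in H^m(Y,X;O)$, with $U^2=eU$, such that multiplication by $U$ is an isomorphism $H^*(X;L)\to H^{*+m}(Y,X;L\otimes O)$ for every local system $L$.

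Apply this to the pullback of $\eta_i$ to $X=P_{(n_1,\ldots,n_{i-1})}$, for which $Y=P_{(n_1,\ldots,n_i)}$. By (\ref{stable}), $U$ has weight $n_i+1$. Let $u_i$ denote its image in $\cH(Y)$ and in $\cH(P_\nbar)$. Since $Y$ retracts onto $X$, the exact sequence of the pair gives $\cH(Y)=\cH(X)\oplus\cH(X)u_i$. Taking $i=2,\ldots,r$ in turn yields the basis.

If $n_i>n$, then $e(\eta_i)=0$ by dimension. If $n_i=n$, then $\eta_i$ is the tangent bundle of $P^n$, so $e(\eta_i)=\pm\chi(P^n)\omega$. The Euler characteristic $\chi(P^n)$ is $1$ for even $n$ and $0$ for odd $n$. Replacing $u_i$ by $-u_i$ if necessary removes the sign.
\end{proof}

\begin{rmk}\label{extra}
The groups in Theorem \ref{intthm} agree with those of \cite[Theorem 2.15]{Davis}. For sets $S$ of indices $i\geq2$ with $n_i$ even, the summands called $A$, $B$, and $C$ there are spanned by the weight $0$ elements of the forms $a^{2j}u_S$, $\omega u_S$, and $a^{2j+1}u_S$, respectively. Davis's classes $z$ and $p_S$ are $a^2$ and $au_S$.

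The list of nonzero products in the arXiv version of that theorem needs to be enlarged. For disjoint sets $S$ and $S'$ of odd cardinality, we have $p_Sp_{S'}=zu_{S\cup S'}$, which is nonzero when $n\ge2$. For example, let $\nbar=(2,4,6)$. The integral Bocksteins of the mod 2 classes $u_2$ and $u_3$ reduce to $yu_2$ and $yu_3$. Their product reduces to $y^2u_2u_3$, which is nonzero by Corollary \ref{modtwo}.
\end{rmk}

\end{document}
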